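\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\pp}[1]{\textup{\textbf{(P#1)}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Pcal}{\mathcal P}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{A short proof of the hitting radius theorem for\\
Hamiltonicity of the random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in the unit square and join them in pairs,
shortest distances first. It is known that, with probability tending to 1, the edge
that raises the minimum degree to two also creates a Hamilton cycle. We give a short,
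self-contained proof. Unlike the earlier proofs, it does not use Penrose's theorem on
2-connectedness, and it needs no detours around the sparse regions of the square.
The geometry is reduced to a row-by-row count in $\Z^2$, and the cycle is read off
from an Euler tour.
\end{abstract}

\section{Introduction and statement of result}

Let $X_1,\dots,X_n$ be independent and uniformly distributed in $[0,1]^2$, and put
$V_n:=\{X_1,\dots,X_n\}$. For a finite set $V$ in the plane, $G(V,r)$ denotes the graph
on $V$ in which two points are adjacent when their Euclidean distance is at most $r$.
The {\em random geometric graph} is $G(n,r):=G(V_n,r)$. For an increasing graph property
$\mathcal Q$, the {\em hitting radius} $\rho_n(\mathcal Q)$ is the smallest $r$ for which
$G(n,r)$ has $\mathcal Q$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
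\[
\mathbb P\big[\rho_n(\text{Hamiltonian})=\rho_n(\text{minimum degree}\geq 2)\big]\to 1 .
\]
\end{theorem}

This is the geometric counterpart of the theorem of Ajtai, Koml\'os and
Szemer\'edi~\cite{AKS} and Bollob\'as~\cite{Bol} on the random graph process, and it was
posed as a question by Penrose~\cite{PenBook}. D\'iaz, Mitsche and P\'erez~\cite{DMP} first
showed that $\sqrt{\ln n/(\pi n)}$ is a sharp threshold for Hamiltonicity.
Theorem~\ref{thm:main} was then proved independently by Krivelevich and M\"uller~\cite{KM},
by Balogh, Bollob\'as and Walters, and by P\'erez-Gim\'enez and Wormald~\cite{PW}. The
published versions are~\cite{BBKMW,MPW}, and later extensions such as~\cite{BBPP,IL} build
on the structural lemmas of those two papers.

These proofs share a plan that goes back to~\cite{DMP}. The square is cut into small cells,
and the cells containing many points are shown to form one main component. The vertices out
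of reach of this component lie in small cliques that are far from each other. Each clique is
covered by a path, and the paths are inserted into a tour of the main component. We keep this
plan, and shorten its execution in three ways.

First, the earlier proofs bring each path back to the cell where it started. For this they
must show that the main component is connected {\em locally} around each clique, which is done
with annuli of squares in~\cite{KM,PW} and with a lemma on connected boundaries
in~\cite{BBKMW}. We allow a path to start and finish in different cells, regard it as an extra
edge between them, and correct all parities at once. This is the device used for the Chinese
postman problem (see Edmonds and Johnson~\cite{EJ}; Euler tours are also used to splice paths
into a travelling salesman tour in~\cite{MP}). Local connectedness is then not needed.

Second, we reflect the pattern of cells in the sides of the square, so that it fills $\Z^2$
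and has no boundary. A large window contains a complete row and a complete column of well
filled cells, which identifies the main component. One count along rows then shows both that
the cliques are small and that they are far apart. The quantity being counted, two half-discs
and a strip between them, is the same as in~\cite{BBKMW,KM,PW}, but there is no case analysis.

Third, the earlier proofs reach only 2-connectedness, and pass to minimum degree two by a
substantial theorem of Penrose~\cite{Pen99}. We need only that sets of small diameter have two
neighbours. This is a first moment calculation, which we include. Its idea is
Penrose's~\cite{Pen99,PenBook}, and a similar integral appears in~\cite{PW}.

The proof in Section~\ref{sec:proof} thus quotes nothing beyond the inequalities of Markov and
Chebyshev and the existence of Euler tours. Section~\ref{sec:ext}, which is not needed for
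Theorem~\ref{thm:main}, treats other norms and dimensions.

\section{The proof}\label{sec:proof}

We write $B(x,r)$ for the closed disc with centre $x$ and radius $r$, and {\em w.h.p.}\ for
``with probability tending to 1 as $n\to\infty$''. Diameters are Euclidean. A {\em neighbour}
of a set $S$ of vertices is a vertex outside $S$ that is adjacent to some vertex of $S$.
We fix the constants
\[
R:=1000,\qquad \Delta:=(2R+1)^2,\qquad M:=3\Delta+2 .
\]
Call $p,q\in\Z^2$ {\em linked} if $\norm{p-q}\leq R$. Each point is linked to at most $\Delta$
points, itself included. Connectedness and components of subsets of $\Z^2$ refer to this
relation.

Given $r>0$, let $m:=\lceil (R+2)/r\rceil$, and partition $[0,1]^2$ into $m^2$ square
{\em cells} of side $s:=1/m$. We identify the cells with the points of
$\{0,\dots,m-1\}^2$. Two points in linked cells are at distance at most
$(R+\sqrt2)s\leq r$. Given also a finite set $V\subseteq[0,1]^2$, a cell is {\em dense} if it
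contains at least $M$ points of $V$, and {\em sparse} otherwise. We consider three properties
of the pair $(V,r)$.

\begin{enumerate}
\item[\pp{1}] There is a nonempty connected set $\Kcal$ of dense cells for which the following
holds. Call $v\in V$ {\em near} if its cell is linked to a cell of $\Kcal$, and {\em far}
otherwise. Then the distance between two far vertices is either at most $r/20$ or more
than $7r$.
\item[\pp{2}] In $G(V,r)$, every set of at least two vertices with diameter at most $r/20$ has
at least two neighbours.
\item[\pp{3}] The minimum degree of $G(V,r)$ is less than two, and that of $G(V,3r)$ is at
least two.
\end{enumerate}

The proof has a probabilistic part and a deterministic part.

\begin{proposition}\label{prop:random}
Define $r=r_n$ by $\pi nr^2=\ln n+\frac12\ln\ln n$. Then $(V_n,r)$ satisfies
\pp{1}--\pp{3} w.h.p.
\end{proposition}

\begin{theorem}\label{thm:det}
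Let $(V,r)$ satisfy \pp{1} and \pp{2}, and let $r\leq\rho\leq 3r$. If $G(V,\rho)$ has minimum
degree at least two, then it is Hamiltonian.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:=\rho_n(\text{minimum degree}\geq2)$, and suppose that the three properties in
Proposition~\ref{prop:random} hold. By \pp{3} we have $r<\rho\leq3r$, so $G(n,\rho)$ is
Hamiltonian by Theorem~\ref{thm:det}. At any smaller radius some vertex has degree less than
two, and there is no Hamilton cycle.
\end{proof}

We turn to Proposition~\ref{prop:random}. Until the end of its proof, $n$ is large, $V=V_n$ and
$r=r_n$. We write $\lambda:=\pi nr^2$, so that $ne^{-\lambda}=(\ln n)^{-1/2}$. One tail bound
will suffice. If $k$ is fixed and $A\subseteq[0,1]^2$ has area $\alpha=O(r^2)$, then the
probability that at most $k$ out of $n-2$ (or more) independent uniform points fall in $A$ is
at most
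\begin{equation}\label{eq:tail}
\sum_{i=0}^k(n\alpha)^i(1-\alpha)^{n-2-k}=O\big((\ln n)^ke^{-n\alpha}\big).
\end{equation}

Let $\varphi:\Z\to\{0,\dots,m-1\}$ be the map of period $2m$ with
$\varphi(i)=\varphi(-1-i)=i$ for $0\leq i<m$. Applied to both coordinates, $\varphi$ folds
$\Z^2$ onto the set of cells. It fixes every cell and does not increase distances. We declare
$p\in\Z^2$ dense or sparse according as the cell $\varphi(p)$ is dense or sparse.
A {\em $k$-window} is a product of two intervals of $k$ consecutive integers. Put
\[
U:=\pi(R+2)^2,\qquad L:=4R^2,\qquad K:=3L^2,
\]
and note that $U<\pi R^2+13R<L-1$.

\begin{lemma}\label{lem:window}
W.h.p.\ every $K$-window contains at most $U$ sparse points.
\end{lemma}

\begin{proof}
Call an interval of $K$ integers {\em folded} if it contains both $im-1$ and $im$ for some
$i\in\Z$. As $m>K$, the map $\varphi$ is at most two-to-one on a folded interval, and injective
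on any other. By periodicity we need only consider $O(m)$ intervals, of which $O(1)$ are
folded. So for $j\in\{0,1,2\}$ there are $O(m^{2-j})=O(n^{1-j/2})$ windows to consider in
which exactly $j$ of the two intervals are folded.

If such a window has more than $U$ sparse points, then its image under $\varphi$ contains
$k:=\lfloor U/2^j\rfloor+1$ distinct sparse cells. Given the window, there are $O(1)$ choices
for these cells, and together they hold at most $kM$ vertices. Since
$ns^2=(1+o(1))(\ln n)/U$, by~\eqref{eq:tail} this has probability at most $n^{-k/U+o(1)}$.
As $k/U>2^{-j}\geq1-j/2$, the union bound completes the proof.
\end{proof}

The next lemma is deterministic, and supplies all that we need to know about the dense cells.

\begin{lemma}\label{lem:lattice}
Suppose that each point of $\Z^2$ is dense or sparse, and that every $K$-window contains at
most $U$ sparse points. Then the set of dense points has a component $\Ccal$ such that, if
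neither $p$ nor $q$ is linked to a point of $\Ccal$, then $\norm{p-q}_\infty<20$ or
$\norm{p-q}_\infty>10R$.
\end{lemma}

\begin{proof}
A {\em run} is a set of $L$ consecutive dense points in a row or column. Since $L>U$, every
$L$-window contains a horizontal run and a vertical run. Each horizontal run of the window
meets each vertical one, so all its runs lie in one component. Two $L$-windows that differ by
a unit shift share $L-1>U$ complete rows or columns, and therefore share a run. Hence all runs
in $\Z^2$ lie in a single component, which we take as $\Ccal$.

A {\em gap} is a maximal set of consecutive points of a row that is disjoint from $\Ccal$.
Any $L^2$ consecutive points split into $L>U$ blocks of length $L$, one of which is a run.
So a gap has fewer than $L^2$ points, and there is a point of $\Ccal$ immediately on either
side of it. A point of the gap that is linked to one of these two points is sparse, since
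otherwise it would belong to $\Ccal$. Thus
\begin{equation}\label{eq:gap}
\text{a gap with $\ell$ points contains at least $\min(\ell,2R)$ sparse points.}
\end{equation}
For integers $|j|\leq R$ put $w_j:=2\lfloor\sqrt{R^2-j^2}\rfloor\leq 2R$. If $p$ is not linked
to a point of $\Ccal$, then the points $p+(i,j)$ with $|i|\leq w_j/2$ are all outside $\Ccal$.
By~\eqref{eq:gap}, the gap through $p+(0,j)$ contains at least $w_j$ sparse points.

Now suppose that neither $p$ nor $q$ is linked to a point of $\Ccal$, and that
$20\leq\norm{p-q}_\infty\leq10R$. The definition of $\Ccal$ is symmetric in rows and columns,
so we may assume that $q_2\geq p_2+20$. Take the gaps through $p+(0,j)$ for $-R\leq j\leq19$
and through $q+(0,j)$ for $0\leq j\leq R$. They lie in distinct rows. They span at most
$2L^2+10R$ columns and $12R+1$ rows, so they fit in one $K$-window. As
$\sum_{j=0}^{R-1}\sqrt{R^2-j^2}\geq\pi R^2/4$, the number of sparse points in them is at least
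\[
2\sum_{j=0}^{R}w_j+\sum_{j=1}^{19}w_j\;\geq\;(\pi R^2-4R)+19R\;>\;U,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
We take the three properties in turn.

\medskip\noindent{\bf Proof of \pp{1}.}
By Lemma~\ref{lem:window}, w.h.p.\ Lemma~\ref{lem:lattice} applies. Put
$\Kcal:=\varphi(\Ccal)$. Since $\varphi$ does not increase distances, $\Kcal$ is a connected
set of dense cells, and a cell linked to $c\in\Ccal$ is also linked to $\varphi(c)\in\Kcal$.
So the cells $p,q$ of two far vertices satisfy $\norm{p-q}_\infty<20$ or
$\norm{p-q}_\infty>10R$. In the first case the vertices are at distance at most
$20\sqrt2\,s<r/20$. In the second their distance is at least $10Rs$, which exceeds $7r$ because
$s\sim r/(R+2)$.

\medskip\noindent{\bf Proof of \pp{2}.}
Let $h(x)$ be the distance from $x$ to the boundary of the square. Call an ordered pair
$x,y\in[0,1]^2$ {\em admissible} if $h(x)\leq h(y)$ and $t:=\norm{x-y}\leq r/20$, and for such
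a pair put
\[
A(x,y):=\big([0,1]^2\cap(B(x,r)\cup B(y,r))\big)\setminus B(x,t).
\]
Suppose that $S$ violates \pp{2}. Choose $x\in S$ with $h(x)$ least, and then $y\in S$ farthest
from $x$. This pair is admissible and $S\subseteq B(x,t)$, so every vertex in $A(x,y)$ is a
neighbour of $S$. It therefore suffices to show that w.h.p.\ there is no admissible pair of
distinct vertices for which $A(x,y)$ contains at most one vertex.

We claim that every admissible pair satisfies
\begin{equation}\label{eq:area}
\area A(x,y)\geq f(x)+\frac{rt}4,\quad\text{where}\quad
f(x):=\begin{cases}
r^2/2&\text{if $x$ is within $2r$ of two sides,}\\
\pi r^2/2+rh(x)&\text{otherwise, if $h(x)<r$,}\\
\pi r^2&\text{in all other cases.}
\end{cases}
\end{equation}
In the first case the square contains a quarter of $B(x,r)$, and
$\pi r^2/4-\pi t^2\geq r^2/2+rt/4$. In the other two cases we may assume by symmetry that the
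side closest to $x$ is the bottom one and that $y_1\geq x_1$. The other three sides are more
than $2r$ from $x$, and $y_2\geq h(y)\geq h(x)=x_2$. The part of $B(x,r)$ inside the square
has area at least $f(x)$: it is the whole disc if $h(x)\geq r$, and otherwise it contains the
upper half-disc and, below that, a triangle of base $2r$ and height $h(x)$. Next, let
$Q:=x+[0,\infty)^2$. The set $Q\cap B(y,r)$ lies inside the square. It contains the upper right
quarter of $B(y,r)$, the triangle with corners $y,\,y+(0,r),\,(x_1,y_2)$, and the triangle with
corners $y,\,y+(r,0),\,(y_1,x_2)$. Its area thus exceeds that of the quarter-disc
$Q\cap B(x,r)$ by at least $r(y_1-x_1+y_2-x_2)/2\geq rt/2$. Altogether
$\area A(x,y)\geq f(x)+rt/2-\pi t^2$, which gives~\eqref{eq:area} since $t\leq r/20$.

By~\eqref{eq:tail} and~\eqref{eq:area}, the expected number of pairs in question is at most
\[
O(\ln n)\cdot\Big(n\int_{\mathbb R^2}e^{-nr\norm{z}/4}\,dz\Big)\cdot
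\Big(n\int_{[0,1]^2}e^{-nf(x)}\,dx\Big).
\]
The middle factor equals $32\pi/(nr^2)=O(1/\ln n)$. By the three cases in the definition of
$f$, the last factor is at most
\[
16nr^2e^{-nr^2/2}+\frac4r\,e^{-\lambda/2}+ne^{-\lambda}=O\big((\ln n)^{-1/2}\big).
\]
So the expectation tends to zero.

\medskip\noindent{\bf Proof of \pp{3}.}
This is a weak form of~\cite[Theorem 8.4]{PenBook}. We include the standard argument
(compare~\cite[Lemma 2.4]{IL}). Put $a:=\pi r^2$. A disc of radius $3r$ centred in the square
meets it in area at least $2a$. By~\eqref{eq:tail}, the expected number of vertices of degree
less than two in $G(n,3r)$ is $O(ne^{-2\lambda}\ln n)=o(1)$.

Let $Z$ count the vertices in $[r,1-r]^2$ that have degree exactly one in $G(n,r)$. Then
\[
\mu:=\E Z=(1-2r)^2n(n-1)a(1-a)^{n-2}\sim n\lambda e^{-\lambda}\to\infty .
\]
Consider the ordered pairs of distinct vertices counted by $Z$. At most $Z$ of these pairs are
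adjacent. For a pair at distance in $(r,2r]$, the two discs of radius $r$ cover area at least
$3a/2$ and contain at most two other vertices, so the expected number of such pairs is
$O(n^2a(\ln n)^2e^{-3\lambda/2})=o(1)$. For the remaining pairs the discs are disjoint, and the
expected number is at most $n^4a^2(1-2a)^{n-4}\sim\mu^2$. Hence
$\E Z^2\leq2\mu+(1+o(1))\mu^2$, and $Z>0$ w.h.p.\ by Chebyshev's inequality.
\end{proof}

Finally we construct the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We work in $G:=G(V,\rho)$, in which distinct vertices in linked cells are adjacent. By \pp{1},
being at distance at most $r/20$ is an equivalence relation on the far vertices. We call its
classes {\em clusters}. Each cluster is a clique, and different clusters are more than
$7r\geq2\rho+r$ apart. Hence all neighbours of a cluster are near, and no cell contains
neighbours of two different clusters.

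\begin{claim}\label{clm:path}
For each cluster $F$ there is a path in $G$ whose set of interior vertices is exactly $F$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:path}]
Every nonempty subset of $F$ has at least two neighbours, by the minimum degree condition if it
is a single vertex and by \pp{2} otherwise. This settles the case $|F|=1$. If $|F|\geq2$ then,
as $F$ is a clique, it suffices to find two disjoint edges leaving $F$. Take edges $xa,yb$ with
$x,y\in F$ and distinct $a,b\notin F$. If $x\neq y$ we are done. If $x=y$, then
$F\setminus\{x\}$ has a neighbour other than $x$, so there is an edge $zc$ with
$z\in F\setminus\{x\}$ and $c\notin F$. This edge is disjoint from $xa$ or from $xb$.
\end{proof}

Choose such a path for each cluster. These paths are disjoint, they cover all far vertices, and
they use at most two near vertices from any cell. Next, in each cell outside $\Kcal$ that still
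has uncovered vertices, take a path through exactly those vertices (possibly a single vertex).
Let $\Pcal$ be the family of all the paths chosen. Their ends are near, and each cell contains
at most four ends, where a one-vertex path counts as two. Call the vertices not covered by
$\Pcal$ {\em free}. All free vertices lie in cells of $\Kcal$, and each cell of $\Kcal$ has at
least $M-2=3\Delta$ of them.

We define a multigraph $H$ with vertex set $\Kcal$. Join each pair of distinct linked cells of
$\Kcal$ by a {\em blue} edge, so that the blue graph is connected. For each $P\in\Pcal$, assign
to each end of $P$ a cell of $\Kcal$ linked to the cell of that end, and join the two assigned
cells by a {\em red} edge, which may be a loop. The number of cells of odd degree is now even.
Pair these cells up, join each pair by a blue path, and add a second copy of every blue edge
that lies on an odd number of these paths. This changes the parity of the degree precisely at
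the paired cells. The resulting multigraph $H$ is connected and all its degrees are even. Each
cell has blue degree at most $2\Delta$ and red degree at most $4\Delta$.

If $H$ has no edges, then $V$ lies in one dense cell and $G$ is complete. Otherwise take an
Euler tour of $H$, written as a cyclic sequence in which cells and edges alternate. A cell $p$
occurs in it $\deg_H(p)/2$ times, and $1\leq\deg_H(p)/2\leq3\Delta$. We can therefore split the
free vertices of $p$ into nonempty groups, one for each occurrence. Replace each occurrence of
a cell by its group, in any order. Replace each red edge by its path, in the direction in which
the tour traverses the edge, and erase the blue edges. We obtain a cyclic sequence containing
every vertex of $V$ exactly once. Any two consecutive vertices in it are consecutive on a path
of $\Pcal$ or lie in linked cells, so it is a Hamilton cycle of $G$.
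\end{proof}

\section{Other norms and higher dimensions}\label{sec:ext}

The same argument gives the following extension, which is also found in~\cite{KM,BBKMW}.

\begin{theorem}\label{thm:ext}
Fix $d\geq2$ and $1<p\leq\infty$. Theorem~\ref{thm:main} remains true when the points are
uniform in $[0,1]^d$ and distances are measured in the $l_p$-norm.
\end{theorem}

Here we do not redo the calculations for \pp{2} and \pp{3}. As in those papers, we quote two
results of Penrose instead~\cite[Theorems 8.4 and 13.17]{PenBook}. If $\theta$ is the volume of
the unit ball and $\rho:=\rho_n(\text{minimum degree}\geq2)$, then
$\theta n\rho^d/\ln n\to2^{d-1}/d$ in probability, and $G(n,\rho)$ is 2-connected w.h.p.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $\varepsilon:=1/(20d)$ and let $R$ be a large fixed multiple of $20d$. Define $r$ by
$\theta nr^d=(1-1/R)(2^{d-1}/d)\ln n$, so that $r<\rho\leq3r$ w.h.p. Use the $l_p$-norm in the
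definition of linked points, and set
\[
m:=\lceil(R+d)/r\rceil,\quad \Delta:=(2R+1)^d,\quad
U:=\frac{\theta(R+d)^d}{1-1/R},\quad L:=\lceil U\rceil+2,
\]
with $s=1/m$, $M=3\Delta+2$ and $K=3L^2$ as before.

In Lemma~\ref{lem:window} there are now $O(n^{(d-j)/d})$ windows with $j$ folded intervals, and
$ns^d\sim(2^{d-1}/d)(\ln n)/U$. The union bound works because $2^{d-j-1}\geq d-j$ for
$0\leq j\leq d$.

Lemma~\ref{lem:lattice} holds in $\Z^d$ with $\varepsilon R$ in place of 20. Indeed, the runs
in any axis-parallel two-dimensional plane lie in one component, and every axis-parallel line
contains a run. Any two such lines are joined by a sequence of such lines in which consecutive
ones share such a plane. So all runs lie in one component $\Ccal$, and~\eqref{eq:gap} holds
on each line parallel to the first axis. Suppose that $x,y\in\Z^d$ are not linked to points of
$\Ccal$, with $\norm{x-y}_\infty\leq10R$ and, without loss of generality,
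$y_d\geq x_d+\varepsilon R$. The set
\[
\{z\in B(x,R):z_d<x_d+\varepsilon R\}\cup\{z\in B(y,R):z_d\geq y_d\}
\]
has volume $(\theta+c)R^d$, where $c>0$ does not depend on $R$. A lattice line parallel to the
first axis meets at most one of its two pieces. If the chord has length $\ell$, then
by~\eqref{eq:gap} the gap through its midpoint contains at least $\ell-2$ sparse points.
The sum of the chord lengths is a Riemann sum for the volume, so one $K$-window contains at
least $(\theta+c-o(1))R^d$ sparse points as $R\to\infty$. Since $U=(\theta+o(1))R^d$, this is
a contradiction for large $R$.

As $d\varepsilon Rs\leq r/20$, property \pp{1} follows as before. The proof of
Theorem~\ref{thm:det} used \pp{2} only to find two neighbours in $G(V,\rho)$ for a subset of a
cluster. These now exist by 2-connectedness, since at least $M$ vertices are near. The rest of
that proof is unchanged.
\end{proof}

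\section{Concluding remarks}

The radius in Proposition~\ref{prop:random} lies between the threshold for minimum degree one
and the threshold for minimum degree two. At this radius vertices of degree one are still
present, which gives \pp{3}. The obstructions to \pp{2} are rarer by a factor of order $\ln n$
and have already disappeared. Since \pp{2} is preserved when edges are added, a single fixed
radius is enough to control the random radius $\rho$.

A Hamiltonian graph is 2-connected, so Section~\ref{sec:proof} also proves Penrose's
theorem~\cite{Pen99} in the case of 2-connectedness in the Euclidean unit square. Conversely,
a reader who grants the two results of Penrose used in the earlier proofs can omit the proofs
of \pp{2} and \pp{3}. What remains is Lemmas~\ref{lem:window} and~\ref{lem:lattice}, the
deduction of \pp{1}, and Theorem~\ref{thm:det}. We have not considered the further results on
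pancyclicity~\cite{KM} and on edge-disjoint Hamilton cycles~\cite{MPW}.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
First occurrence of Hamilton cycles in random graphs.
{\em Ann. Discrete Math.} 27 (1985), 173--178.

\bibitem{BBPP} D.~Bal, P.~Bennett, X.~P\'erez-Gim\'enez and P.~Pra{\l}at.
Rainbow perfect matchings and Hamilton cycles in the random geometric graph.
arXiv:1602.05169.

\bibitem{BBKMW} J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters.
Hamilton cycles in random geometric graphs.
{\em Ann. Appl. Probab.} 21 (2011), 1053--1072.

\bibitem{Bol} B.~Bollob\'as.
The evolution of sparse graphs.
In {\em Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.

\bibitem{DMP} J.~D\'iaz, D.~Mitsche and X.~P\'erez.
Sharp threshold for Hamiltonicity of random geometric graphs.
{\em SIAM J. Discrete Math.} 21 (2007), 57--65.

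\bibitem{EJ} J.~Edmonds and E.~L.~Johnson.
Matching, Euler tours and the Chinese postman.
{\em Math. Programming} 5 (1973), 88--124.

\bibitem{IL} D.~Ignasiak and L.~Lichev.
Sharp thresholds, hitting times and the power of choice for random geometric graphs.
arXiv:2512.04191.

\bibitem{KM} M.~Krivelevich and T.~M\"uller.
Hamiltonicity of the random geometric graph.
arXiv:0906.0071.

\bibitem{MP} D.~Mitsche and M.~D.~Penrose.
Limit theory of combinatorial optimization for random geometric graphs.
arXiv:2006.14915.

\bibitem{MPW} T.~M\"uller, X.~P\'erez-Gim\'enez and N.~Wormald.
Disjoint Hamilton cycles in the random geometric graph.
{\em J. Graph Theory} 68 (2011), 299--322.

\bibitem{Pen99} M.~D.~Penrose.
On $k$-connectivity for a geometric random graph.
{\em Random Structures Algorithms} 15 (1999), 145--164.

\bibitem{PenBook} M.~D.~Penrose.
{\em Random Geometric Graphs}. Oxford University Press, 2003.

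\bibitem{PW} X.~P\'erez-Gim\'enez and N.~Wormald.
Disjoint Hamilton cycles in the random geometric graph.
arXiv:0907.4459.

\end{thebibliography}

\end{document}
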